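\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}

\title{Finite-sample Tests and Sharp Detection Boundaries for Main Effects\\
in Matrix Factor Models with Arbitrary Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small time-varying main effects can be while remaining detectable against a
matrix-valued factor model. Nothing is assumed about the factors or the loadings except a bound on
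their number. Our tests control size in every finite sample when the noise columns are independent
and symmetric, with no moment condition and with any dependence over rows and time. For global
effects we attain the minimax detection rate under heteroscedastic, serially correlated noise. For
local effects, confined to a few rows or to a few row--period cells, we obtain the detection boundary
with its exact constant under Gaussian white noise. It is the Ingster--Donoho--Jin boundary, so
unknown factors of any strength and shape cost nothing. The main tool is an estimation result: every
low-rank matrix can be denoised entrywise outside a few rows and columns, at the minimax rate and
without incoherence or signal strength conditions.
\end{abstract}

\noindent{\sl Key words and phrases:} Time-varying main effects; weak factors; randomization test;
sparse detection; entrywise estimation.

\section{Introduction}

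Factor models for matrix-valued time series summarise a large two-way table by a small core matrix
at each date. Estimation and inference were developed by Wang et al.\ (2019) and Chen and Fan (2023),
and He et al.\ (2023) test for the presence of row and column factors. For $p\times q$ observations
$Y_1,\dots,Y_T$, the factor model (FM) is
\begin{equation}\label{FM}
Y_t=A_rF_tA_c'+E_t .
\end{equation}
Lam and Cen (2024) enlarge it to the main effects factor model (MEFM),
\begin{equation}\label{MEFM}
Y_t=\mu_t\1_p\1_q'+\alpha_t\1_q'+\1_p\beta_t'+A_rF_tA_c'+E_t ,
\end{equation}
in which $\alpha_t$ and $\beta_t$ need not have a low-rank structure. The model has since been
adapted to sparse main effects (Cen et al., 2025) and to grouped data (Liu et al., 2026). It has about
$(p+q)T$ more parameters than FM, and one needs to know whether the data call for them. Lam and Cen
single out their test of FM against MEFM as perhaps their most important contribution. It compares
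the residual variances of the two fits.

That test leaves three questions open. The first concerns size. The justification is asymptotic and
needs factors strong enough for the common component to be estimated entrywise at a fast rate. Yet
main effects were introduced to capture weak and local variation, and so the hardest null hypotheses
are those with weak and local factors.

The second concerns power, which is assessed by simulation for \emph{global} effects, present in
most rows, and for \emph{local} effects, present in a few. No power guarantee or lower bound is given.

The third is whether unknown factors make detection intrinsically harder. They can imitate main
effects closely. Suppose that $s\ll\sqrt{pT}/\log(pT)$ scattered row--period cells carry effects of
about $\sqrt{\log(pT)}$ standard errors. A single factor supported on a $\sqrt s\times\sqrt s$ block
produces the same collection of values, and it lies below the strength at which principal components
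can see it.

This paper answers the three questions, with no condition on the strength or shape of the factors.
Firstly, we construct tests that control size in finite samples (Theorem~\ref{size}). Secondly, we
show that global effects are detectable exactly when their standardised energy, beyond what a few
extra factors can absorb, is of larger order than $\sqrt{pT}$ (Theorem~\ref{global}). Thirdly, we find
the minimax entrywise error for estimating an arbitrary low-rank matrix outside a given number of
rows and columns (Theorem~\ref{entry}). Finally, and this is our main result, we use that estimator to
attain the exact detection boundary for local effects (Theorem~\ref{local}). It coincides with the
boundary for a statistician who knows the factors and loadings.

Without factors, the local boundary is due to Ingster (1997) and Donoho and Jin (2004), and Hall and
Jin (2010) treat correlated noise. Testing in the presence of latent factors usually proceeds by
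estimating strong factors, as in Wang et al.\ (2017). Separating a sparse from a low-rank matrix
requires incoherence or bounded spikiness in Cand\`es et al.\ (2011) and Agarwal et al.\ (2012). The
entrywise perturbation bounds of Abbe et al.\ (2020) need incoherence and a spectral gap. We are not
aware of an earlier sharp sparse detection boundary under an unrestricted low-rank nuisance.

Several ingredients are borrowed. Sign randomization is classical (Lehmann and Romano, 2005), and the
use of a subgroup of balanced signs follows Koning and Hemerik (2024). Cross products of independent
observations appear in Chen and Qin (2010). Screening on one part of the data and confirming on
another goes back to Cox (1975) and Wasserman and Roeder (2009), and splitting by added Gaussian noise
is studied by Rasines and Young (2023). Armstrong et al.\ (2022) obtain robustness to weak factors
from a nuclear norm bound on a low-rank fit, an idea that we apply to small submatrices.

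Section~\ref{notation} fixes notation and Section~\ref{model} defines the procedures.
Section~\ref{theory} gives the assumptions and results. The proofs are in Section~\ref{proofs}.

\section{Notations}\label{notation}

For a matrix $B$, we write $\|B\|$, $\|B\|_F$ and $\|B\|_*$ for the spectral, Frobenius and nuclear
norms, $s_l(B)$ for the $l$-th largest singular value, and $[B]_k$ for a rank-$k$ truncated singular
value decomposition. The matrix $B_I$ consists of the rows indexed by $I$. We put
$\langle B,B_1\rangle=\tr(B'B_1)$ and $\sym(B)=(B+B')/2$. Eigenvalues $\lambda_l$ are in decreasing
order. We set $n=\min(p,T)$ and $\bar n=\max(p,T)$.

A \emph{cell} is a position in a matrix, and a \emph{line} is a row or a column. An
\emph{$\ell$-matching} $\mm$ is a set of $\ell$ cells, no two on the same line. Then $B_\mm$ denotes
the $\ell\times\ell$ submatrix on the rows and columns that $\mm$ meets. The constants $C$ and $c$
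may change between occurrences.

\section{Model and Procedures}\label{model}

\subsection{The testing problem}

We treat row effects. Column effects are handled by transposing $Y_t$, and the tests are combined by
Bonferroni's inequality. Write
\begin{equation}\label{work}
Y_t=v_t\1_q'+\1_pb_t'+A_rF_tA_c'+E_t,\qquad V=(v_1,\dots,v_T),
\end{equation}
where $A_r$ has at most $K$ columns. The terms $b_t,A_r,F_t,A_c$ are otherwise arbitrary, and we call
them the \emph{nuisance}. Model \eqref{MEFM} is the case $v_t=\alpha_t$, $b_t=\mu_t\1_q+\beta_t$. A
multiple of $\1_p$ can be moved from $v_t$ to $b_t$, so centred versions of sparse effects are also
covered. The null hypothesis is $H_0:V=0$. We do not require $A_c'\1_q=0$, so $H_0$ contains every FM
with at most $K$ row factors.

Let $Y^{(j)}$ be the $p\times T$ matrix whose $t$-th column is the $j$-th column of $Y_t$, and define
$E^{(j)}$ likewise. Put $k=K+1$. For any weights $c_j$,
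\begin{equation}\label{comb}
\sum_jc_jY^{(j)}=\Big(\sum_jc_j\Big)V+L+\sum_jc_jE^{(j)},\qquad \rank(L)\le k,
\end{equation}
because the columns of $L$ lie in the span of $\1_p$ and $A_r$.

\subsection{Trimmed traces and the global test}

For a symmetric $a\times a$ matrix $D$, define
\[
\tr_-(D)=\sum_{l=6k+1}^{a-2k}\lambda_l(D),\qquad
\tr_0(D)=\sum_{l=4k+1}^{a-4k}\lambda_l(D),\qquad
\tr_+(D)=\sum_{l=2k+1}^{a-6k}\lambda_l(D).
\]
All three are zero if $a\le8k$. Their purpose is that $\tr_-$ and $\tr_+$, computed from the data,
bracket the value that $\tr_0$ would take if the nuisance were absent.

Fix $m=2^b\ge2$ with $q\ge2m$. Given a set $J$ of columns whose size is a multiple of $m$, assign
labels $g(j)\in\{0,1\}^b$ so that each label is used equally often, and put
\[
Z_h(J)=|J|^{-1/2}\sum_{j\in J}(-1)^{h'g(j)}Y^{(j)},\qquad h\in\{0,1\}^b .
\]
By \eqref{comb}, $V$ enters $Z_h(J)$ only when $h=0$. For a finite family of symmetric matrices
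$D_{h,\xi}$, define
\begin{equation}\label{pvalue}
P=\frac1m\Big(1+\#\Big\{h\ne0:\ \max_\xi\tr_+(D_{h,\xi})\ge\max_\xi\tr_-(D_{0,\xi})\Big\}\Big).
\end{equation}

For the global test, take disjoint sets $J,\tilde J$ of size $m\lfloor q/(2m)\rfloor$. Put
$D_h=\sym\{Z_h(J)Z_h(\tilde J)'\}$ if $p\le T$, and $D_h=\sym\{Z_h(J)'Z_h(\tilde J)\}$ otherwise. Let
$P_{\rm glob}$ be \eqref{pvalue} for this family, which has a single index $\xi$. It requires $m$
eigendecompositions, and no estimate of the factors or the noise level.

\subsection{Entrywise estimation of a low-rank matrix}

Given a matrix $X$, a set $\Omega$ of cells and integers $k,\ell$, let
$(\widehat\Lambda_c)_{c\in\Omega}$ minimise
\begin{equation}\label{LP}
\Phi(\Lambda)=\max_{\ell\text{-matchings }\mm\subset\Omega}\ \sum_{c\in\mm}
\big|\Lambda_c-([X_\mm]_k)_c\big| .
\end{equation}
Thus we fit rank $k$ on each small submatrix and then reconcile the fits. This is a linear program,
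of polynomial size when $\ell$ is fixed.

\subsection{The local test}

Fix $\delta\in(0,1/2)$ and a noise level $\sigma$, and put $\ell=\lceil\delta^{-5}\rceil$. Reserve a
set $J_1$ of $m\lceil\delta q/m\rceil$ columns for confirmation, and let $J_0$ be the rest. Screening
uses
\[
X=\sigma^{-1}|J_0|^{-1/2}\sum_{j\in J_0}Y^{(j)} .
\]
It produces \emph{probes} $\xi=(I,\Xi,\nu)$, each consisting of a set of rows, an $|I|\times T$ matrix
and a normalising constant. Below, $\omega=\sqrt{2\log N}$, and the threshold $\tau$ ranges over the
positive multiples of $\delta\omega$ up to $2\omega$.

\begin{itemize}
\item \emph{Cell probes} ($N=pT$). Draw a standard Gaussian matrix $G^*$, and put $X^a=X+G^*/\delta$
and $X^b=X-\delta G^*$. Compute $\widehat\Lambda$ from $X^a$ by \eqref{LP}, with $\Omega$ the set of
all cells. Let $\widetilde\Lambda_c$ be the point of
$[\widehat\Lambda_c-\delta\omega,\widehat\Lambda_c+\delta\omega]$ nearest to $([X^a]_k)_c$, and put
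$R=X^b-\widetilde\Lambda$. For each $\tau$ and each union $\mathcal L$ of fewer than $\ell$ lines,
form the matrix with entries $\sign(R_c)1\{|R_c|>\tau,\ c\notin\mathcal L\}$. Let $I$ index its
nonzero rows, let $\Xi$ consist of these rows, and set $\nu=\|\Xi\|_F+\|\Xi\|\sqrt{|I|}$.

\item \emph{Row probes} ($N=p$). Compute $\widehat\Lambda$ from $\Gamma=(XX'-TI_p)/\sqrt{2T}$ by
\eqref{LP}, with rank $2k$ and $\Omega$ the diagonal. For each $\tau$, set
$I=\{i:\Gamma_{ii}-\widehat\Lambda_{ii}>\tau\}$, $\Xi=X_I$ and $\nu=\sqrt{|I|T}$.
\end{itemize}

Let $P_{\rm loc}$ be \eqref{pvalue} for the matrices $D_{h,\xi}=\sym\{\Xi\,(Z_h(J_1)_I)'\}/\nu$, with
$\xi$ ranging over both families. An empty probe contributes zero.

\section{Assumptions and Theoretical Results}\label{theory}

\subsection{Assumptions}

We condition on $V$ and the nuisance. Each theorem uses the noise assumption that it names.

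\begin{itemize}
\item[(E1)] (Symmetry) \emph{The matrices $E^{(1)},\dots,E^{(q)}$ are independent, and $E^{(j)}$ has
the same law as $-E^{(j)}$.}

\item[(E2)] (Linear process) \emph{$E_{t,ij}=\sum_{w\ge0}a_{ij,w}\epsilon_{t-w,ij}$ with
$\sum_w\max_{i,j}|a_{ij,w}|\le\sigma$. The $\epsilon_{t,ij}$ are independent and centred, and
$\E|\epsilon_{t,ij}|^{4+\varepsilon}\le1$ for some $\varepsilon>0$.}

\item[(E3)] (Gaussian white noise) \emph{The $E_{t,ij}$ are i.i.d.\ $\mathcal N(0,\sigma^2)$.}
\end{itemize}

Assumption (E1) allows infinite variance, and any heteroscedasticity or dependence over rows and time.
The noise in Lam and Cen (2024) is a linear process plus a term of fixed Tucker rank. That term can be
moved into the nuisance by increasing $K$. What remains satisfies (E2) if the innovations have slightly
more than four moments, and satisfies (E1) if they are symmetric. Some restriction on dependence across
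columns is unavoidable, since $v_t\1_q'$ could otherwise be counted as noise.

We measure effects in standard errors of a row mean, through $\Theta=\sqrt q\,V/\sigma$. The size of a
global effect is
\[
\Delta^2=\sum_{l>8k}s_l^2(\Theta).
\]
Leading singular values have to be discounted, because effects of low rank are themselves factors. For
local effects, fix $\vartheta\in(1/2,1)$ and $r,d>0$, and consider two classes.

\begin{itemize}
\item[(A1)] (Few cells) \emph{$\Theta$ has at least $(pT)^{1-\vartheta}$ nonzero entries, each of
magnitude at least $\sqrt{2r\log(pT)}$, and $\|\Theta\|^2\le d\log(pT)$.}

\item[(A2)] (Few rows) \emph{$\Theta$ has at least $p^{1-\vartheta}$ nonzero rows, each of squared
norm at least $2\sqrt{rT\log p}$, and $\|\Theta\|^2\le d\sqrt{T\log p}$.}
\end{itemize}

The bounds on $\|\Theta\|$ keep the effects from lining up into a factor. The constant $d$ may be as
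large as we like.

\subsection{Size}

\begin{theorem}\label{size}
Under (E1) and $H_0$, for every nuisance and every $x\in[0,1]$,
\[
\P(P_{\rm glob}\le x)\le x,\qquad \P(P_{\rm loc}\le x)\le x .
\]
This holds for all $p$ and $T$, all $q\ge2m$, and any values of $\delta$ and $\sigma$ used in
screening.
\end{theorem}

The proof does not use how the probes were found. They may be replaced by any other function of the
columns in $J_0$.

\subsection{Detection of global effects}

\begin{theorem}\label{global}
\begin{itemize}
\item[1.] Assume (E2) and let $\eta\in(0,1)$. There are constants $C_0,C_1$, depending only on
$(m,\eta,\varepsilon)$, for which each of the following holds with probability at least $1-\eta$, for
every nuisance. Under $H_0$, $\tr_-(D_0)\le C_0k\sigma^2\sqrt{pT}$. If $\Delta^2\ge C_1k\sqrt{pT}$,
then $\tr_-(D_0)>C_0k\sigma^2\sqrt{pT}$ and $P_{\rm glob}=1/m$.

\item[2.] Assume (E3), fix $K$ and $x>0$, and let $n\to\infty$. For any test, the size plus the
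largest type II error over $\{\Delta^2\ge x\sqrt{pT}\}$ is at least $1-(1-e^{-2x^2})^{1/2}-o(1)$. This
holds even when the nuisance is known.
\end{itemize}
\end{theorem}

For fixed $K$, consistent detection is therefore possible if and only if $\Delta^2/\sqrt{pT}\to\infty$.
Part 1 also gives a test for asymmetric noise, which compares $\tr_-(D_0)$ with a fixed threshold.
Independent effects $\pm u$ in all cells are detected as soon as $u\gg\sigma q^{-1/2}(pT)^{-1/4}$. This
is far below the error $\sigma q^{-1/2}$ with which each of them can be estimated.

\subsection{Entrywise rate for arbitrary low-rank matrices}

\begin{theorem}\label{entry}
Let $X=\Lambda+W$ be $p\times T$ with $\rank(\Lambda)\le k$, and let $\ell\le n$.
\begin{itemize}
\item[1.] If $\|W_\mm\|\le w$ for every $\ell$-matching $\mm\subset\Omega$, then the solution of
\eqref{LP} satisfies $|\widehat\Lambda_c-\Lambda_c|\le8kw/\ell$ for all $c\in\Omega$ outside fewer
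than $\ell$ lines.

\item[2.] Suppose that $\E\exp\langle B,W\rangle\le\exp(\sigma^2\|B\|_F^2/2)$ for all $B$. With
probability at least $1-1/\bar n$, one may take $w=C\sigma\{\ell\log(e\bar n/\ell)\}^{1/2}$, with $C$
absolute. The entrywise error outside fewer than $\ell$ lines is then at most
\[
8Ck\sigma\sqrt{\log(e\bar n/\ell)/\ell}.
\]

\item[3.] Let $W$ have i.i.d.\ $\mathcal N(0,\sigma^2)$ entries, with $2\ell\le n$ and
$1024\ell\le\bar n$. For every estimator there is a $\Lambda$ of rank one such that, with probability
at least $2/3$, the cells with error at least $c\sigma\{\log(e\bar n/\ell)/\ell\}^{1/2}$ cannot be
covered by fewer than $\ell$ lines. Here $c>0$ is absolute.
\end{itemize}
\end{theorem}

For fixed $k$ the two rates agree. A single row is a matrix of rank one, so some exceptional lines
must be allowed. The theorem shows that there is no other obstacle to uniform estimation. For example,
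consider MEFM with sub-Gaussian noise and a fixed number of row factors. Apply Part 2 to the
$p\times qT$ unfolding of the doubly centred data. The centred common component is then estimated
uniformly consistently outside $\ell$ lines whenever $\ell/\log(pqT)\to\infty$, whatever the factor
strengths.

\subsection{The sharp boundary for local effects}

Define
\[
\rho(\vartheta)=\begin{cases}\vartheta-1/2,&1/2<\vartheta\le3/4,\\
(1-\sqrt{1-\vartheta})^2,&3/4<\vartheta<1.\end{cases}
\]

\begin{theorem}\label{local}
Assume (E3). Fix $K$ and $m$, and let $p\asymp T\to\infty$ and $q\to\infty$. Let $\mathcal A$ be
either of the classes (A1) and (A2).
\begin{itemize}
\item[1.] If $r>\rho(\vartheta)$, there is $\delta_0=\delta_0(\vartheta,r,d,K)>0$ such that for each
fixed $\delta\le\delta_0$,
\[
\inf_{\Theta\in\mathcal A}\ \inf_{\rm nuisance}\ \P(P_{\rm loc}=1/m)\to1 .
\]

\item[2.] If $r<\rho(\vartheta)$ and $d\ge2\lceil(2\vartheta-1)^{-1}\rceil^2+3$, then for any test
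the size plus the largest type II error over $\mathcal A$ is at least $1-o(1)$. This holds even when
the nuisance is known.
\end{itemize}
\end{theorem}

In Part 1 the nuisance may depend on $\Theta$, so the factors may be placed so as to hide the effects.
The test does not use $\vartheta$, $r$ or $d$, and the same test serves both classes. For fixed
$\delta$ it runs in polynomial time. The classes are nested in their parameters. Hence a diagonal
argument, with $\delta\to0$ slowly, gives one sequence of tests that is consistent everywhere above
the boundary.

\begin{remark}\rm
The level $\sigma$ can be estimated. Apply $|J_0|-1$ orthonormal contrasts to the columns in $J_0$ and
place the results side by side. This gives a $p\times T_1$ matrix $B$, with $T_1=(|J_0|-1)T$. Under
(E3) it is independent of $X$, and it is a matrix of rank at most $k$ plus white noise. By
Lemmas~\ref{trim} and~\ref{gauss}, $\widehat\sigma^2=\tr_0(BB')/\{(p-8k)T_1\}$ has relative error
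$O_P\{(pqT)^{-1/2}\}$. Screening with $\widehat\sigma$ thus rescales the mean of $X$ by $1+o_P(1)$ and
changes the law of its noise by $O_P(q^{-1/2})$ in total variation. So Theorem~\ref{local} still holds.
\end{remark}

\begin{remark}\rm
The tests may be conservative. The exact constant is proved only under (E3) with $p\asymp T$, whereas
size control and the global rate hold much more widely. The exponent in the running time of the local
test is large. Theorem~\ref{local} shows what polynomial-time methods can achieve, and a fast
implementation remains open.
\end{remark}

\section{Appendix: Proofs of the theorems and lemmas}\label{proofs}

Call a symmetric matrix \emph{thin} if its quadratic form vanishes on a subspace of codimension at most
$2k$. If $L_1$ and $L_2$ have rank at most $k$, then
\begin{equation}\label{thin}
\sym\{(B_1+L_1)(B_2+L_2)'\}-\sym(B_1B_2')\quad\text{is thin,}
\end{equation}
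since the form vanishes on $\ker L_1'\cap\ker L_2'$.

\subsection{Proof of Theorems}

\noindent\textbf{\textit{Proof of Theorem \ref{size}.}}
For the local test, condition on $G^*$ and the columns in $J_0$, which fixes the probes. For either
test, let $D^\circ_{h,\xi}$ be obtained from $D_{h,\xi}$ by replacing each contrast $Z_h(\cdot)$ by
the same contrast of the $E^{(j)}$. Put $S_h=\max_\xi\tr_0(D^\circ_{h,\xi})$. Under $H_0$, the
difference $D_{h,\xi}-D^\circ_{h,\xi}$ is thin by \eqref{comb} and \eqref{thin}. Lemma~\ref{trim} gives
\[
\max_\xi\tr_-(D_{0,\xi})\le S_0,\qquad S_h\le\max_\xi\tr_+(D_{h,\xi}).
\]
Hence $mP\ge\#\{h:S_h\ge S_0\}$.

Fix $f\in\{0,1\}^b$ and multiply each labelled $E^{(j)}$ by $(-1)^{f'g(j)}$. By (E1) the joint law is
unchanged, while $S_h$ becomes $S_{h+f}$, with addition modulo two. Therefore
\[
\P\big(\#\{h:S_h\ge S_0\}\le mx\big)=\frac1m\,\E\sum_f1\big\{\#\{h:S_h\ge S_f\}\le mx\big\}\le x,
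\]
because at most $mx$ indices $f$ can satisfy the condition inside the sum. $\square$

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{global}.}}
\emph{Part 1.} Take $\sigma=1$, and transpose if necessary so that the contrasts are $n\times\bar n$.
Let $G_h$ and $\tilde G_h$ be the noise in $Z_h(J)$ and $Z_h(\tilde J)$. They are independent. Put
$D_h^\circ=\sym(G_h\tilde G_h')$. By Lemma~\ref{linear} and Markov's inequality, with probability at
least $1-\eta/2$,
\[
|\tr D_h^\circ|+8k\|D_h^\circ\|\le C_0k\sqrt{pT}\quad\text{for all }h .
\]
On this event, Lemma~\ref{trim} gives $\tr_+(D_h)\le C_0k\sqrt{pT}$ for all $h\ne0$, and under $H_0$
also for $h=0$. Since $\tr_-\le\tr_+$, the claim under $H_0$ follows.

Under the alternative, put $B=\sqrt{|J|}\,V$ and $G=G_0+\tilde G_0$. Then $D_0$ differs by a thin
matrix from
\[
\widetilde D=BB'+\sym(BG')+D_0^\circ .
\]
Let $Q$ project on the leading $8k$ eigenvectors of $\widetilde D$, and put $a=\|(I-Q)B\|_F$. By
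Lemma~\ref{trim},
\[
\tr_-(D_0)\ge\tr\{(I-Q)\widetilde D\}\ge a^2+\langle(I-Q)B,G\rangle-C_0k\sqrt{pT}.
\]
Put $B_2=B-[B]_{8k}$ and $a_0=\|B_2\|_F$. Then $a_0\le a$ by the Eckart--Young theorem, and
$a_0^2\ge\Delta^2/4$ because $|J|\ge q/4$. The matrix $(I-Q)B-B_2=[B]_{8k}-QB$ has rank at most $16k$
and Frobenius norm at most $2a$. Its rows lie in the row space of $B$, whose projection we call $\Pi$.
Its inner product with $G$ is therefore at most
$8\sqrt k\,a\|G\Pi\|\le a^2/2+32k\|G\Pi\|^2$ in absolute value. Thus
\[
\tr_-(D_0)\ge a_0^2/2-|\langle B_2,G\rangle|-32k\|G\Pi\|^2-C_0k\sqrt{pT}.
\]
Both $B_2$ and $\Pi$ are deterministic, and $\rank(\Pi)\le n$. By Lemma~\ref{linear}, with probability
at least $1-\eta/2$ we have $|\langle B_2,G\rangle|\le Ca_0$ and $\|G\Pi\|^2\le Cn\le C\sqrt{pT}$. So
$\tr_-(D_0)\ge\Delta^2/16-Ck\sqrt{pT}$. This exceeds $C_0k\sqrt{pT}$ when $C_1$ is large.

\emph{Part 2.} With the nuisance known, a sufficient statistic is $\Theta+G$ with $G$ standard
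Gaussian. Draw the entries of $\Theta$ independently and uniformly from $\{\pm u\}$, where
$u^2=2x/\sqrt{pT}$. With probability tending to one, $\|\Theta\|^2\le Cu^2\bar n$, and then
$\Delta^2\ge u^2(pT-Ck\bar n)\ge x\sqrt{pT}$. The $\chi^2$ divergence of one entry from the null is
$\cosh(u^2)-1\sim2x^2/(pT)$. A Hellinger affinity is at least $1-\chi^2/2$, so the affinity of the
product laws is at least $e^{-x^2}-o(1)$. Their total variation distance is then at most
$(1-e^{-2x^2})^{1/2}+o(1)$, which proves the claim. $\square$

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{entry}.}}
\emph{Part 1.} Fix an $\ell$-matching $\mm\subset\Omega$ and put $H=[X_\mm]_k-\Lambda_\mm$. Since
$\Lambda_\mm$ has rank at most $k$, we have $\|X_\mm-[X_\mm]_k\|\le\|W_\mm\|$. So $\|H\|\le2w$ and
$\rank(H)\le2k$. The sum $\sum_{c\in\mm}|H_c|$ is the inner product of $H$ with a signed permutation
matrix, and so it is at most $\|H\|_*\le4kw$. Hence $\Phi(\widehat\Lambda)\le\Phi(\Lambda)\le4kw$, and
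\[
\sum_{c\in\mm}|\widehat\Lambda_c-\Lambda_c|\le8kw\quad\text{for every $\ell$-matching }\mm\subset\Omega .
\]
The cells with error above $8kw/\ell$ therefore contain no $\ell$-matching. By K\H{o}nig's theorem,
the least number of lines covering a set of cells equals the size of its largest matching. This proves
Part 1.

\emph{Part 2.} There are at most $(e\bar n/\ell)^{2\ell}$ submatrices of size $\ell\times\ell$. The
norm of each is at most twice the maximum of its bilinear form over a $1/4$-net of the unit sphere,
which can be chosen with at most $9^\ell$ points. So
\[
\P\Big(\max_\mm\|W_\mm\|>w\Big)\le81^\ell(e\bar n/\ell)^{2\ell}e^{-w^2/(8\sigma^2)} .
\]
For the stated $w$ with $C$ large, this is at most $(e\bar n/\ell)^{-\ell}\le1/\bar n$.

\emph{Part 3.} We may assume $p=\bar n$. Form $4\ell$ disjoint groups of
$g=\lfloor p/(4\ell)\rfloor\ge256$ rows. Independently choose one row at random in each group. Let
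$\Lambda$ equal $\mu=\sigma\{\log g/(16\ell)\}^{1/2}$ on the chosen rows and the first $2\ell$ columns,
and zero elsewhere. Two choices within a group have Kullback--Leibler divergence $(\log g)/8$. By
Fano's inequality, any guess of the chosen row is wrong with probability at least $3/4$. The expected
number of wrong groups is then at least $3\ell$, so at least $\ell$ groups are wrong with probability
at least $2/3$.

Given an estimator, guess in each group a row with the most estimates that are at least $\mu/2$ among
the first $2\ell$ columns. Suppose the guess is wrong. Then either the true row has at most $\ell$
such estimates, or the guessed row has more than $\ell$. In both cases the group has a row with at
least $\ell$ errors of size at least $\mu/2$. Fewer than $\ell$ lines cannot cover the errors in
$\ell$ such rows. Averaging over the prior gives the result. $\square$

\medskip
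\noindent\textbf{\textit{Proof of Theorem \ref{local}, Part 1.}}
Take $\sigma=1$, and put $\kappa_i=(|J_i|/q)^{1/2}$. Then $\kappa_0\to\sqrt{1-\delta}$ and
$\kappa_1\to\sqrt\delta$. By \eqref{comb},
\[
X=\kappa_0\Theta+L+G,\qquad Z_h(J_1)=\kappa_1\Theta1\{h=0\}+L_h+G_h,
\]
where $L$ and the $L_h$ have rank at most $k$, and $G$ and the $G_h$ are independent standard Gaussian
matrices. We write w.h.p.\ for ``with probability tending to one''. All bounds below are uniform in
$\Theta\in\mathcal A$ and in the nuisance. The constant $c_0$ depends only on $r$ and may increase
between occurrences. The constant $C$ may also depend on $\delta$, $d$ and $K$, whereas $C_*$ is
absolute.

\emph{Step 1: reduction to finding one good probe.} Put $\widetilde\Xi=\Xi$ for a cell probe, and
$\widetilde\Xi=(\kappa_0\Theta+G)_I$ for a row probe. W.h.p.\ $\|\kappa_0\Theta+G\|\le C\sqrt T$, and
then every probe satisfies $\|\widetilde\Xi\|_F+\|\widetilde\Xi\|\sqrt{|I|}\le C\nu$. There are at most
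$C(p+T)^\ell$ probes, and they are independent of the $G_h$. By Lemma~\ref{gauss}(a) and a union
bound, w.h.p.
\[
|\langle\widetilde\Xi,(G_h)_I\rangle|+\|\widetilde\Xi\,((G_h)_I)'\|\le C\nu\sqrt{\log n}
\quad\text{for all $h$ and all probes.}
\]
By \eqref{thin}, $D_{h,\xi}$ differs by a thin matrix from
$\sym\{\widetilde\Xi\,(\kappa_1\Theta_I1\{h=0\}+(G_h)_I)'\}/\nu$. Lemma~\ref{trim} now gives
$\tr_+(D_{h,\xi})\le C\sqrt{\log n}$ for all $h\ne0$ and all $\xi$, and
\[
\tr_-(D_{0,\xi})\ge\kappa_1\Psi(\xi)-C\sqrt{\log n},\qquad
\Psi(\xi)=\frac{\langle\widetilde\Xi,\Theta_I\rangle-8k\|\widetilde\Xi\,\Theta_I'\|}{\nu}.
\]
It is therefore enough to find, w.h.p., one probe with $\Psi(\xi)\ge n^c$ for some $c>0$.

\emph{Step 2: choice of threshold.} Put $u=\min(4r,1)$ and $\gamma=1-\vartheta-(\sqrt u-\sqrt r)_+^2$.
We claim that
\begin{equation}\label{gap}
\gamma>(1-u)/2\ge0 .
\end{equation}
If $r\le1/4$, the claim reads $r>\vartheta-1/2$. This holds because $\rho(\vartheta)\ge\vartheta-1/2$
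for all $\vartheta$. If $r>1/4$, it reads $\sqrt r>1-\sqrt{1-\vartheta}$. This is the hypothesis when
$\vartheta>3/4$, and it follows from $r>1/4$ otherwise.

Take $N=pT$ for (A1) and $N=p$ for (A2). Use a grid point $\tau$ with
$\sqrt u\le\tau/\omega\le\sqrt u+\delta$. By \eqref{gap}, for small $\delta$ there is $c>0$ such that
\begin{equation}\label{ratio}
s\ge N^{\gamma-c_0\delta}\quad\text{implies}\quad\frac{s}{(s+N^{1-u+c_0\delta})^{1/2}}\ge N^c
\quad\text{for large }N .
\end{equation}

\emph{Step 3: class (A1).} The noise matrices $G+G^*/\delta$ and $G-\delta G^*$ are uncorrelated, and
hence independent. Write $X^a=L+W$. By Theorem~\ref{entry}(2) and the bound on $\|\Theta\|$, w.h.p.
\[
\max_\mm\|W_\mm\|\le C_*(\sqrt d+\sqrt\ell/\delta)\omega,\qquad\|W\|\le C\sqrt n .
\]
Since $\ell\ge\delta^{-5}$, we have $8kC_*(\sqrt d+\sqrt\ell/\delta)/\ell\le\delta$ for small $\delta$.
By Theorem~\ref{entry}(1), there is a union $\mathcal L$ of fewer than $\ell$ lines outside which
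$|\widehat\Lambda_c-L_c|\le\delta\omega$. Put $e=L-\widetilde\Lambda$. Outside $\mathcal L$, the entry
$L_c$ belongs to the interval onto which $([X^a]_k)_c$ was projected. Consequently
\begin{equation}\label{ebound}
\max_{c\notin\mathcal L}|e_c|\le2\delta\omega,\qquad
\sum_{c\notin\mathcal L}e_c^2\le\|L-[X^a]_k\|_F^2\le8k\|W\|^2\le Cn .
\end{equation}

Condition on $X^a$ and take the cell probe defined by $(\tau,\mathcal L)$. Pad $\Xi$ with zero rows to
size $p\times T$, which changes none of its norms. Its entries are independent, because
$R_c=\kappa_0\Theta_c+e_c+\varsigma z_c$ with $\varsigma^2=1+\delta^2$ and $z_c$ i.i.d.\
$\mathcal N(0,1)$.

Put $\varpi=N^{-u+c_0\delta}\le1$. If $c\notin\mathcal L$ and $\Theta_c=0$, then
\begin{equation}\label{nullcell}
\P(\Xi_c\ne0)\le\varpi,\qquad|\E\Xi_c|\le\varpi|e_c| .
\end{equation}
The first bound is the Gaussian tail bound. For the second, $\E\Xi_c$ vanishes at $e_c=0$. Its
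derivative in $e_c$ is a sum of two Gaussian densities, evaluated at distance at least
$(\sqrt u-2\delta)\omega$ from their centres.

Let $\mathcal S$ be the set of cells outside $\mathcal L$ with $\Theta_c\ne0$. The bound on
$\|\Theta\|$ implies that each line holds at most $d_1=d/(2r)$ nonzero entries of $\Theta$. So
$|\mathcal S|\ge N^{1-\vartheta}-\ell d_1$. For $c\in\mathcal S$, put $\pi_c=\P(\Xi_c=\sign\Theta_c)$.
The mean of $R_c\sign\Theta_c$ is at least $(\kappa_0\sqrt r-2\delta)\omega\ge\sqrt r\,\omega/2$. Hence,
for large $N$,
\[
\pi_c\ge N^{-(\sqrt u-\sqrt r)_+^2-c_0\delta},\qquad\P(\Xi_c=-\sign\Theta_c)\le\pi_c/2 .
\]
Thus $s:=\sum_{c\in\mathcal S}\pi_c\ge N^{\gamma-c_0\delta}$. The variable $\langle\Xi,\Theta\rangle$
has mean at least $\sqrt r\,\omega s/2$ and variance at most $d\omega^2s$. By Chebyshev's inequality,
$\langle\Xi,\Theta\rangle\ge s$ w.h.p.

Put $M=s+N\varpi$. By Markov's inequality, $|I|\le\|\Xi\|_F^2\le M\log N$ w.h.p. Split $\E\Xi$ into
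its parts on and off $\mathcal S$. The first part has entries bounded by one, with at most $d_1$ on
each line. The second is controlled by \eqref{ebound} and \eqref{nullcell}. This gives
$\|\E\Xi\|\le d_1+C\varpi\sqrt n$. The variances of the entries of $\Xi$ sum to at most
$\bar n\varpi+d_1$ along each line. By Lemma~\ref{gauss}(c), w.h.p.
\[
\|\Xi\|\le C(1+\sqrt{n\varpi})\log N .
\]
Now use $|I|\le\min(p,M\log N)$ and $np\varpi\le N\varpi\le M$. We obtain
\[
\nu\le C\sqrt M\log^{3/2}N,\qquad\|\Xi\,\Theta'\|\le\|\Xi\|\|\Theta\|\le C\sqrt M\log^{3/2}N .
\]
By \eqref{ratio}, $s/\sqrt M\ge N^c$. So $\Psi(\xi)\ge N^{c/2}$ w.h.p.

\emph{Step 4: class (A2).} Put $\widetilde X=\kappa_0\Theta+G$ and
$W=(\widetilde X\widetilde X'-TI_p)/\sqrt{2T}$. Then $\Gamma-W$ has rank at most $2k$. Apply
Lemma~\ref{gauss}(a) and (b), with a union bound over the at most $p^j$ row sets of each size $j$.
W.h.p.,
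\begin{align}
\|G_I\Theta_I'\|&\le C\|\Theta\|\sqrt{|I|\log p}\le CT^{1/4}\sqrt{|I|}\log p
&&\text{for all }I,\label{cross}\\
\|G_IG_I'-TI_\ell\|&\le C_*\sqrt{T\ell\log p}&&\text{for all }|I|=\ell .\notag
\end{align}
So every $\ell\times\ell$ principal submatrix of $W$ has norm at most $C_*(d+\sqrt\ell)\omega$ for
large $p$. Each line meets the diagonal once. For small $\delta$, Theorem~\ref{entry}(1) therefore
gives
\[
|\Gamma_{ii}-\widehat\Lambda_{ii}-W_{ii}|\le\delta\omega\quad\text{for all but fewer than $\ell$ rows.}
\]
Write $\Theta_i$ and $G_i$ for the $i$-th rows. By \eqref{cross} with $|I|=1$, uniformly in $i$,
\[
W_{ii}=\chi_i+\kappa_0^2\|\Theta_i\|^2/\sqrt{2T}+o(1),\qquad\chi_i=(\|G_i\|^2-T)/\sqrt{2T}.
\]
For a nonzero row of $\Theta$, $\|\Theta_i\|^2/\sqrt{2T}\ge\sqrt r\,\omega$.

Take the row probe at threshold $\tau$. Apart from fewer than $\ell$ exceptions, $I$ contains every
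nonzero row with $\chi_i>(\sqrt u+3\delta-\kappa_0^2\sqrt r)\omega$, and every zero row in $I$ has
$\chi_i>(\sqrt u-\delta)\omega$. The $\chi_i$ are independent. Let $s$ be the number of nonzero rows
in $I$. By Lemma~\ref{gauss}(d) and the inequalities of Chebyshev and Markov, w.h.p.
\[
s\ge p^{\gamma-c_0\delta},\qquad|I|\le s+p^{1-u+c_0\delta}.
\]
Finally, \eqref{cross} gives, for large $p$,
\[
\langle\widetilde\Xi,\Theta_I\rangle
=\sum_{i\in I}\big(\kappa_0\|\Theta_i\|^2+\langle G_i,\Theta_i\rangle\big)\ge s\sqrt T,\qquad
\|\widetilde\Xi\,\Theta_I'\|\le\|\Theta\|^2+\|G_I\Theta_I'\|\le C\sqrt{|I|T}\log p .
\]
So $\Psi(\xi)\ge s/\sqrt{|I|}-C\log p$, which is at least $p^{c/2}$ by \eqref{ratio}. $\square$

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{local}, Part 2.}}
This is a version of the classical argument, included to check that the prior lies in our classes.
With the nuisance known, we observe $\Theta+G$. Fix $r_1\in(r,\rho(\vartheta))$. There are $N$ sites,
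namely the cells for (A1) and the rows for (A2). Activate each independently with probability
$\pi=2N^{-\vartheta}$. An active cell takes the value $\sqrt{2r_1\log N}$. An active row has i.i.d.\
$\mathcal N(0,v)$ entries, with $v=2\sqrt{r_1\log p/T}$.

W.h.p.\ at least $N^{1-\vartheta}$ sites are active. For cells, put
$d_0=\lceil(2\vartheta-1)^{-1}\rceil$. Some line has more than $d_0$ active cells with probability
$O(n^{1-(2\vartheta-1)(d_0+1)})=o(1)$. Otherwise $\|\Theta\|^2\le2d_0^2\log N$. For rows, w.h.p.\ only
$o(T)$ are active. By Lemma~\ref{gauss}(b), their squared norms and $\|\Theta\|^2$ all equal
$Tv(1+o(1))$. In both cases $\Theta\in\mathcal A$ w.h.p.

Let $\Upsilon$ be the likelihood ratio of an active site against an inactive one, and let
$\zeta\in(0,1]$. Under the null, $\E\Upsilon^{1+\zeta}$ equals $N^{r_1\zeta(1+\zeta)}$ for a cell. For a
row it equals
\[
\{(1+v)^\zeta(1-\zeta v)\}^{-T/2}=N^{r_1\zeta(1+\zeta)+o(1)} .
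\]
For $y\ge-1$ we have $(\sqrt{1+y}-1)^2\le\min(y^2,|y|)\le|y|^{1+\zeta}$. Apply this with
$y=\pi(\Upsilon-1)$ and sum over sites. The squared Hellinger distance between the mixture and the
null is at most
\[
N\pi^{1+\zeta}(1+\E\Upsilon^{1+\zeta})=N^{1-\vartheta(1+\zeta)+r_1\zeta(1+\zeta)+o(1)} .
\]
Take $\zeta=1$ if $\vartheta\le3/4$, and $1+\zeta=\rho(\vartheta)^{-1/2}$ otherwise. The exponent is
increasing in $r_1$ and vanishes at $r_1=\rho(\vartheta)$, so it is negative. The total variation
distance tends to zero, and the claim follows. $\square$

\subsection{Lemmas and proofs}

\begin{lemma}\label{trim}
Let $D$ and $D^\circ$ be symmetric $a\times a$ matrices with $D-D^\circ$ thin. Then
\[
\tr D^\circ-8k\|D^\circ\|\le\tr_-(D)\le\tr_0(D^\circ)\le\tr_+(D)\le\tr D^\circ+8k\|D^\circ\| .
\]
If $a>8k$, then also $\tr_-(D)\ge\sum_{l>8k}\lambda_l(D^\circ)$.
\end{lemma}

\noindent\textbf{\textit{Proof of Lemma \ref{trim}.}}
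For $a\le8k$ the trimmed traces vanish and $|\tr D^\circ|\le8k\|D^\circ\|$. Let $a>8k$. The two
quadratic forms agree on a subspace of codimension at most $2k$. By the Courant--Fischer theorem,
$\lambda_{l+2k}(D)\le\lambda_l(D^\circ)$ and $\lambda_{l+2k}(D^\circ)\le\lambda_l(D)$. Summing over $l$,
\[
\sum_{l=8k+1}^a\lambda_l(D^\circ)\le\tr_-(D)\le\tr_0(D^\circ)\le\tr_+(D)
\le\sum_{l=1}^{a-8k}\lambda_l(D^\circ).
\]
Each outer sum omits $8k$ eigenvalues of $D^\circ$, which gives the remaining bounds. $\square$

\begin{lemma}\label{linear}
Assume (E2) with $\sigma=1$. Let $G=|J|^{-1/2}\sum_{j\in J}\pm E^{(j)}$ with fixed signs, arranged as
an $n\times\bar n$ matrix. Let $\tilde G$ be of the same form, built from a disjoint set of columns.
For deterministic $B$, and a deterministic orthogonal projection $\Pi$ of rank at most $n$,
\[
\E\langle B,G\rangle^2\le C\|B\|_F^2,\qquad\E\|G\Pi\|\le C\sqrt n,\qquad
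\E|\langle G,\tilde G\rangle|+\E\|G\tilde G'\|\le C\sqrt{pT},
\]
where $C$ depends only on $\varepsilon$.
\end{lemma}

\noindent\textbf{\textit{Proof of Lemma \ref{linear}.}}
Write $G=\sum_wG^{(w)}$, where $G^{(w)}$ collects the terms of lag $w$. Each $G^{(w)}$ has independent
centred entries. By the Marcinkiewicz--Zygmund inequality, their $L^{4+\varepsilon}$ norms are at most
$C\max_{i,j}|a_{ij,w}|$. Minkowski's inequality over $w$ gives the first bound.

We use Theorem 1.1 of Vershynin (2011). It states that if $H$ has $a_1$ columns and independent
centred entries with $(4+\varepsilon)$-th moments at most one, and $B$ is deterministic with $a_2$
rows, then
\[
\E\|BH\|\le C(\varepsilon)\|B\|(\sqrt{a_1}+\sqrt{a_2}).
\]
Summing over $w$ yields $\E\|G\|\le C\sqrt{\bar n}$, and $\E\|BG'\|\le C\|B\|\sqrt n$ whenever $B$ has
at most $n$ rows. Taking the rows of $B$ to be an orthonormal basis of the range of $\Pi$ gives the
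second bound. Conditioning on $\tilde G$ and taking $B=\tilde G$ gives the last. $\square$

\medskip
The final lemma collects standard results. Parts (a) and (b) follow from Gaussian comparison and
concentration (Davidson and Szarek, 2001). Part (c) is the matrix Bernstein inequality (Tropp, 2012).
Part (d) follows from Cram\'er's moderate deviation theorem (Petrov, 1975, Chapter VIII).

\begin{lemma}\label{gauss}
Let $G$ be a $j\times T$ standard Gaussian matrix, and let $x>0$.
\begin{itemize}
\item[(a)] For deterministic $B$ with $T$ columns, $\|BG'\|\le\|B\|_F+\|B\|(\sqrt j+x)$ with
probability at least $1-e^{-x^2/2}$.

\item[(b)] If $j\le T$, all singular values of $G$ lie within $\sqrt j+x$ of $\sqrt T$ with
probability at least $1-2e^{-x^2/2}$.

\item[(c)] Let $H$ be $p\times T$ with independent centred entries bounded by $2$, whose variances sum
to at most $v$ along each line. Then $\|H\|\le C(\sqrt{v\log\bar n}+\log\bar n)$ with probability at
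least $1-1/\bar n$.

\item[(d)] If $p\asymp T\to\infty$, then
$\P\{(\chi_T^2-T)/\sqrt{2T}>y\sqrt{2\log p}\}=p^{-y_+^2+o(1)}$, uniformly over bounded $y$.
\end{itemize}
\end{lemma}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abbe, E., Fan, J., Wang, K. and Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices
with low expected rank. \emph{Ann.\ Statist.} 48.

Agarwal, A., Negahban, S. and Wainwright, M. J. (2012). Noisy matrix decomposition via convex
relaxation: optimal rates in high dimensions. \emph{Ann.\ Statist.} 40.

Armstrong, T. B., Weidner, M. and Zeleneev, A. (2022). Robust estimation and inference in panels with
interactive fixed effects. arXiv:2210.06639.

Cand\`es, E. J., Li, X., Ma, Y. and Wright, J. (2011). Robust principal component analysis?
\emph{J.\ ACM} 58.

Cen, Z., Liu, K. and Lam, C. (2025). Sparsity of the main effect matrix factor model. Preprint.

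Chen, E. Y. and Fan, J. (2023). Statistical inference for high-dimensional matrix-variate factor
models. \emph{J.\ Amer.\ Statist.\ Assoc.} 118.

Chen, S. X. and Qin, Y.-L. (2010). A two-sample test for high-dimensional data with applications to
gene-set testing. \emph{Ann.\ Statist.} 38.

Cox, D. R. (1975). A note on data-splitting for the evaluation of significance levels.
\emph{Biometrika} 62.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In
\emph{Handbook of the Geometry of Banach Spaces}, Vol.\ I. North-Holland.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures.
\emph{Ann.\ Statist.} 32.

Hall, P. and Jin, J. (2010). Innovated higher criticism for detecting sparse signals in correlated
noise. \emph{Ann.\ Statist.} 38.

He, Y., Kong, X., Trapani, L. and Yu, L. (2023). One-way or two-way factor model for matrix sequences?
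\emph{J.\ Econometrics} 235.

Ingster, Yu.\ I. (1997). Some problems of hypothesis testing leading to infinitely divisible
distributions. \emph{Math.\ Methods Statist.} 6.

Koning, N. W. and Hemerik, J. (2024). More efficient exact group invariance testing: using a
representative subgroup. \emph{Biometrika} 111.

Lam, C. and Cen, Z. (2024). Matrix-valued factor model with time-varying main effects.
arXiv:2406.00128.

Lehmann, E. L. and Romano, J. P. (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.

Liu, K., Lam, C. and Cen, Z. (2026). Multilevel main effects matrix factor model. arXiv:2610.18335.

Petrov, V. V. (1975). \emph{Sums of Independent Random Variables}. Springer.

Rasines, D. G. and Young, G. A. (2023). Splitting strategies for post-selection inference.
\emph{Biometrika} 110.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices.
\emph{Found.\ Comput.\ Math.} 12.

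Vershynin, R. (2011). Spectral norm of products of random and deterministic matrices.
\emph{Probab.\ Theory Related Fields} 150.

Wang, D., Liu, X. and Chen, R. (2019). Factor models for matrix-valued high-dimensional time series.
\emph{J.\ Econometrics} 208.

Wang, J., Zhao, Q., Hastie, T. and Owen, A. B. (2017). Confounder adjustment in multiple hypothesis
testing. \emph{Ann.\ Statist.} 45.

Wasserman, L. and Roeder, K. (2009). High-dimensional variable selection. \emph{Ann.\ Statist.} 37.

}
\end{document}
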